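\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Radial upper-cone dynamics by concavity]{Radial Upper-Cone Dynamics for the Energy-Critical NLS: A Proof by Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial $\dot H^1$ solutions of the focusing energy-critical nonlinear Schr\"odinger equation in dimensions $d\ge3$ for which
\[
E(u)\le E(W),\qquad \|\nabla u\|_{L^2_x}>\|\nabla W\|_{L^2_x},
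\]
$W$ being the ground state. Ma, Miao, Yang, Zhang and Zheng recently proved that such a solution has a bounded lifespan unless it is the threshold solution $W^+$ modulo symmetries, settling a conjecture of Duyckaerts and Merle. We give a short proof of their theorem. After one rescaling, the quantity $\int\frac{|x|^2}{1+|x|^4}|u|^2\,dx$ is concave on the whole lifespan, both below and at the threshold. For a forward-global solution this makes $\partial_tu$ integrable in $\dot H^{-1}$, which gives exponential convergence to a fixed ground state without modulation analysis.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing energy-critical equation
\begin{equation}\label{nls}\tag{NLS}
(i\partial_t+\Delta)u=-|u|^{p-2}u,\qquad (t,x)\in\R\times\R^d,\qquad p=\tfrac{2d}{d-2},
\end{equation}
where $d\ge3$. Each $u_0\in\dot H^1(\R^d)$ generates a unique maximal-lifespan solution $u\in C(I;\dot H^1)$, $I=(T_-,T_+)\ni0$, that belongs to $L^{2(d+2)/(d-2)}_{t,x}$ on compact time intervals. The flow conserves the energy
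\[
E(f)=\tfrac12\int_{\R^d}|\nabla f|^2\,dx-\tfrac1p\int_{\R^d}|f|^p\,dx .
\]
The \emph{ground state} and its orbit,
\begin{gather*}
W(x)=\Bigl(1+\tfrac{|x|^2}{d(d-2)}\Bigr)^{-\frac{d-2}2},\\
\cW=\bigl\{e^{i\theta}\lambda^{\frac{d-2}2}W(\lambda(\cdot-x_0)):\ \theta\in\R,\ \lambda>0,\ x_0\in\R^d\bigr\},
\end{gather*}
provide stationary solutions. In the terminology of \cite{MMYZZ}, the \emph{upper cone} is
\[
\cU=\bigl\{f\in\dot H^1(\R^d):\ E(f)\le E(W),\ \|\nabla f\|_{L^2_x}>\|\nabla W\|_{L^2_x}\bigr\}.
\]
Its \emph{interior} is the part where $E(f)<E(W)$, and the remainder is the \emph{upper threshold sheet}. Equality \emph{modulo symmetries} means equality up to phase rotation, scaling, space-time translation and the time reversal $u(t)\mapsto\overline{u(-t)}$.

The interior of $\cU$ was studied by Kenig and Merle \cite{KM} and by Killip and Vi\c{s}an \cite{KV}. On the threshold sheet, Duyckaerts and Merle \cite{DM} found a radial solution $W^+$ that tends to $W$ as $t\to+\infty$. Their work covers $d=3,4,5$ and was extended to $d\ge6$ by Li and Zhang \cite{LZ}; see also \cite{CFR}. These papers show that a radial solution in $\cU$ \emph{of finite mass} has a bounded lifespan unless it equals $W^+$ modulo symmetries. For $d=3,4$ the mass of $W^+$ itself is infinite. Duyckaerts and Merle conjectured that the mass hypothesis is unnecessary, and Ma, Miao, Yang, Zhang and Zheng confirmed this in the following form \cite[Theorems 1.3, 1.4 and Corollary 5.4]{MMYZZ}.

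\begin{theorem}[Radial solutions below the threshold]\label{thm:below}
Let $d\ge3$, and let $u_0\in\cU$ be radial with $E(u_0)<E(W)$. Then the maximal lifespan $I$ of the corresponding solution is bounded.
\end{theorem}

\begin{theorem}[Radial solutions at the threshold]\label{thm:at}
Let $d\ge3$, and let $u_0\in\cU$ be radial with $E(u_0)=E(W)$. If the maximal lifespan $I$ of the corresponding solution $u$ is unbounded, then $u=W^+$ modulo symmetries. Moreover, $W^+$ blows up in finite negative time.
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. The argument in \cite{MMYZZ} follows two quantities, a compactly supported variance and an exterior Hardy mass, and combines their estimates along a dyadic sequence of times and radii. At the threshold this gives convergence to $\cW$ along a sequence of times. A no-return lemma and a bootstrap for the modulation parameters then yield exponential convergence.

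We follow a single explicit quantity at a single scale. The dyadic argument, the no-return lemma and the modulation theory are not needed. Up to and including exponential convergence, the only fact we use about $W$ is the sharp Sobolev inequality with its cases of equality. The final step is the same as in \cite{MMYZZ}: an exponentially convergent solution is identified with $W^+$ by the uniqueness theorem of \cite{DM,LZ}, recalled in Proposition~\ref{prop:unique}.

\begin{remark}
The paper \cite{MMYZZ} also contains non-radial results. Our argument applies to data of finite variance, as explained in Section~\ref{sec:variance}. We do not address the results obtained there for $d\ge5$ under a kinetic-energy ceiling.
\end{remark}

To describe the proof, we set
\begin{equation}\label{def:gV}
g(f):=\|f\|_{L^p_x}^p-\|\nabla f\|_{L^2_x}^2,\qquad
V(f):=\int_{\R^d}\varphi|f|^2\,dx,\qquad
\varphi(x):=\frac{|x|^2}{1+|x|^4}.
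\end{equation}
The functional $g$ is positive on $\cU$, and $V$ is finite on $\dot H^1$ by Hardy's inequality.

\subsection*{Outline of the proof}
Near the origin $\varphi$ is close to the weight $|x|^2$ of Glassey \cite{Gl}, and at infinity it is close to the Hardy weight $|x|^{-2}$. Because of this tail, $V$ controls the error in its own virial identity. Along a radial solution in $\cU$ we prove
\[
|V'|\le C\sqrt V\,g,\qquad V''\le-(8-C\sqrt V)\,g\qquad\text{whenever }V\le1.
\]
Rescaling makes $V$ and $V'$ small at time zero, and a continuity argument then gives $V''\le-g\le-|V'|$ on all of $I$. Hence $I\ne\R$, and $\int_t^\infty g\le e^{-t}$ if $T_+=\infty$. The latter is impossible below the threshold, where $g$ is bounded away from zero.

The second ingredient is the bound $\|\Delta f+|f|^{p-2}f\|_{\dot H^{-1}}\lesssim g(f)$ on $\cU$. It supplies the factor $g$ in the virial error. It also says that $\|\partial_tu\|_{\dot H^{-1}}\lesssim g$, so that a forward-global solution has a limit. The energy constraint upgrades the convergence to $\dot H^1$.

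Several ideas come from earlier work. Estimating virial errors by the radial inequality of Strauss \cite{St} goes back to Ogawa and Tsutsumi \cite{OT}. That the exterior Hardy mass can replace the mass in this estimate was observed in \cite[Lemma 4.1]{MMYZZ}, in the spirit of Merle and Rapha\"el \cite{MR}, and this motivates the tail of $\varphi$. The bound on $V'$ is Banica's discriminant argument \cite{Ba}, used also in \cite[Lemma 6.1]{MMYZZ}. Exponential decay is deduced from an inequality $V'\lesssim-V''$ in \cite{DM,DR,MMYZZ} for data of finite mass or variance. Inequality \eqref{eq:square} below is a form of the completion of the square in Dolbeault and Jankowiak \cite{DJ}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the variational and virial estimates. Section~\ref{sec:below} proves the concavity of $V$ and Theorem~\ref{thm:below}. Theorem~\ref{thm:at} is proved in Section~\ref{sec:at}. Section~\ref{sec:variance}, which is not needed for these theorems, treats non-radial data of finite variance.

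\section{Preliminaries and weighted virial estimates}\label{sec:prelim}

In this section we derive three consequences of the sharp Sobolev inequality, list the facts quoted from the literature, and estimate the derivatives of $V$.

\subsection{Notation and variational estimates}
Implicit constants depend only on $d$ unless a subscript indicates otherwise. We write $r=|x|$, $\|\cdot\|_q=\|\cdot\|_{L^q(\R^d)}$ and $N(f)=|f|^{p-2}f$. The pairing $\langle f,h\rangle=\Re\int f\bar h\,dx$ also denotes the duality between $\dot H^{-1}$ and $\dot H^1$. Hardy's inequality $\|f/r\|_2\lesssim\|\nabla f\|_2$ is used throughout. For radial $f\in\dot H^1$ and $\rho>0$, the fundamental theorem of calculus and Cauchy--Schwarz give
\begin{equation}\label{eq:strauss}
\rho^{d-2}|f(\rho)|^2\le2\int_\rho^\infty|f||\partial_rf|\,r^{d-2}\,dr
\lesssim\|\nabla f\|_2\,\|f/r\|_{L^2(r>\rho)}.
\end{equation}

Put $A:=\|\nabla W\|_2^2=\|W\|_p^p=dE(W)$, and note that $\frac2d+\frac2p=1$. The theorem of Aubin and Talenti \cite{Au,Ta} states that
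\begin{equation}\label{eq:sobolev}
D(f):=\|\nabla f\|_2^2-A^{2/d}\|f\|_p^2\ge0\qquad(f\in\dot H^1),
\end{equation}
with equality exactly for scalar multiples of elements of $\cW$.

The definitions of $E$ and $g$ give
\begin{equation}\label{eq:g}
g(f)=\tfrac2{d-2}\bigl(\|\nabla f\|_2^2-A\bigr)+p\bigl(E(W)-E(f)\bigr).
\end{equation}
Thus every $f\in\cU$ satisfies $g(f)>0$ and
\begin{equation}\label{eq:sizes}
0<\|\nabla f\|_2^2-A<\|f\|_p^p-A\le\tfrac d2\,g(f).
\end{equation}

\begin{lemma}[Variational estimates]\label{lem:var}
Let $f\in\cU$, and let $a\in C^1(\R^d;\R)$ satisfy $f\nabla a\in L^2$. Then $D(f)\lesssim g(f)^2$, and
\begin{align}
\Bigl|\Im\int\bar f\,\nabla f\cdot\nabla a\,dx\Bigr|&\lesssim g(f)\,\|f\nabla a\|_2,\label{eq:banica}\\
\|\Delta f+N(f)\|_{\dot H^{-1}}&\lesssim g(f).\label{eq:residual}
\end{align}
\end{lemma}

\begin{proof}
Let $Y=\|f\|_p^p$. Since $E(f)\le A/d$,
\[
D(f)\le\tfrac2dA+\tfrac2pY-A^{2/d}Y^{2/p}.
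\]
As a function of $Y\in[A,\infty)$, the right side has a bounded second derivative, and it vanishes together with its first derivative at $Y=A$. So $D(f)\lesssim(Y-A)^2\lesssim g(f)^2$ by \eqref{eq:sizes}.

For all $s\in\R$,
\[
0\le D(e^{isa}f)=D(f)+2s\Im\int\bar f\,\nabla f\cdot\nabla a\,dx+s^2\|f\nabla a\|_2^2 .
\]
The discriminant is nonpositive, which gives \eqref{eq:banica}.

Let $\mu=(A/Y)^{2/d}$. The convex function $\|\cdot\|_p^2$ lies above its tangent at $f$, so for all $h\in\dot H^1$,
\[
0\le D(f+h)\le D(f)-2\langle\Delta f+\mu N(f),h\rangle+\|\nabla h\|_2^2 .
\]
Minimizing the right side over $h$, we obtain
\begin{equation}\label{eq:square}
\|\Delta f+\mu N(f)\|_{\dot H^{-1}}^2\le D(f)\lesssim g(f)^2.
\end{equation}
Finally, $0\le1-\mu\le1-A/Y$ and $L^{p/(p-1)}\subset\dot H^{-1}$, so
\[
\|(1-\mu)N(f)\|_{\dot H^{-1}}\lesssim(1-A/Y)\,Y^{1-1/p}\lesssim Y-A\lesssim g(f).
\]
This proves \eqref{eq:residual}.
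\end{proof}

\subsection{Local theory and the special solution}
We use the following standard properties of solutions; see \cite{CW,KM,KV}. The equation $\partial_tu=i(\Delta u+N(u))$ holds in $C(I;\dot H^{-1})$. Radial symmetry is preserved. If $u(t)\in L^2$ at one time, then this holds at all times and $\|u(t)\|_2$ is constant. For real $a\in C_c^\infty(\R^d)$ one has the virial identities
\begin{align}
\frac d{dt}\int a|u|^2\,dx&=2\Im\int\bar u\,\nabla u\cdot\nabla a\,dx,\label{eq:vir1}\\
\frac{d^2}{dt^2}\int a|u|^2\,dx&=\int\Bigl(4\sum_{j,k}\partial_{jk}a\,\Re(\partial_ju\,\partial_k\bar u)-\Delta^2a\,|u|^2-\tfrac4d\Delta a\,|u|^p\Bigr)dx.\label{eq:vir2}
\end{align}
Since $|\nabla^k\varphi|\lesssim(1+r)^{-2-k}$ for $k\le4$, they extend to $a=\varphi$ by truncation and dominated convergence.

The set $\cU$ is invariant under the flow. Indeed, a solution leaving $\cU$ would have $\|\nabla u(t_0)\|_2^2=A$ at some time $t_0$. Then $E(u)\le E(W)$ forces equality in \eqref{eq:sobolev}. So $u(t_0)\in\cW$ and $u$ is stationary, which is absurd.

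The next result describes the stable manifold of $W$. It requires no finite-mass hypothesis, and we use it only at the end of the proof of Theorem~\ref{thm:at}.

\begin{proposition}[The solution $W^+$; {\cite[Section 6]{DM}, \cite[Sections 3--4]{LZ}, \cite{CFR}}]\label{prop:unique}
Let $d\ge3$. There is a radial forward-global solution $W^+$ on the upper threshold sheet with the following property. If $u$ is a radial forward-global solution on the upper threshold sheet and $\|u(t)-W\|_{\dot H^1}\le Ce^{-ct}$ for some $c,C>0$ and all $t\ge0$, then $u$ is a time translate of $W^+$.
\end{proposition}

\subsection{Weighted virial estimates}
Let $\psi:=r^2-\varphi=r^6/(1+r^4)$. With primes on weights denoting radial derivatives,
\[
\varphi'=\frac{2r(1-r^4)}{(1+r^4)^2},\qquad \psi''=\frac{30r^4+2r^{12}}{(1+r^4)^3}.
\]
The properties of the weights that we need are
\begin{equation}\label{eq:weights}
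\begin{gathered}
|\nabla\varphi|^2\le4\varphi,\qquad r^2\varphi\le\min\{1,r^4\},\\
\psi''\ge0,\qquad |\nabla^k\psi|\lesssim r^{4-k}\varphi\le r^{2-k}\quad(0\le k\le4).
\end{gathered}
\end{equation}
For radial $f,h\in\dot H^1$, define
\begin{align*}
B(f,h)&:=\Re\int\bigl(4\psi''\,\partial_rf\,\partial_r\bar h-\Delta^2\psi\,f\bar h\bigr)\,dx,\\
F(f)&:=\tfrac4d\int\Delta\psi\,|f|^p\,dx-B(f,f).
\end{align*}
For a radial solution, \eqref{eq:vir2} with $a=\varphi=r^2-\psi$ reads
\begin{equation}\label{eq:V2}
\frac{d^2}{dt^2}V(u(t))=-8g(u(t))+F(u(t)).
\end{equation}

\begin{lemma}[The virial error]\label{lem:error}
If $f\in\cU$ is radial and $V(f)\le1$, then $F(f)\le C\sqrt{V(f)}\,g(f)$, where $C=C(d)$.
\end{lemma}

\begin{proof}
Write $V=V(f)>0$ and $g=g(f)$.

\emph{Step 1: a direct bound.} Where $r^4\ge V$ we have $r^{-2}=(1+r^{-4})\varphi\le2\varphi/V$, and so $\int_{r^4\ge V}r^{-2}|f|^2\,dx\le2$. In this region \eqref{eq:strauss} and \eqref{eq:sizes} therefore give
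\[
r^2|f|^{p-2}=\bigl(r^{d-2}|f|^2\bigr)^{\frac2{d-2}}\lesssim\|\nabla f\|_2^{\frac2{d-2}}\lesssim1+g .
\]
Where $r^4<V$ we have $r^2\varphi\le V$. Adding the two regions,
\[
\int r^2\varphi|f|^p\,dx\lesssim(1+g)\int\varphi|f|^2\,dx+V\|f\|_p^p\lesssim(1+g)V .
\]
Since $|\Delta\psi|\lesssim r^2\varphi$ and $|\Delta^2\psi|\lesssim\varphi$, it follows that
\begin{equation}\label{eq:direct}
F(f)+4\int\psi''|\partial_rf|^2\,dx\le C(1+g)V .
\end{equation}
As $\psi''\ge0$, this proves the lemma when $g\ge\sqrt V$. We may thus assume that $g<\sqrt V\le1$, and also that $F(f)>0$. Then $\|\nabla f\|_2\lesssim1$, and \eqref{eq:direct} and \eqref{eq:strauss} yield
\begin{equation}\label{eq:reduced}
\int\psi''|\partial_rf|^2\,dx\lesssim V,\qquad |N(f)|\lesssim r^{-2}|f|\quad\text{on }\R^d\setminus\{0\}.
\end{equation}

\emph{Step 2: the case $g<\sqrt V$.} Let $w\in\dot H^1$ be the radial solution of $-\Delta w=N(f)$, and let $z=f-w$. By \eqref{eq:residual}, $\|\nabla z\|_2\lesssim g$. Set $\Lambda h:=4\nabla\psi\cdot\nabla h+2(\Delta\psi)h$. Integration by parts gives the Pohozaev identities
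\begin{equation}\label{eq:poho}
\langle N(f),\Lambda f\rangle=\bigl(2-\tfrac4p\bigr)\int\Delta\psi\,|f|^p\,dx,\qquad
\langle-\Delta w,\Lambda w\rangle=B(w,w).
\end{equation}
To justify them, note that $f$ is locally bounded and $w$ is locally $H^2$ away from the origin. So they hold with $\chi_n\psi$ in place of $\psi$, where $\chi_n\in C_c^\infty(\R^d\setminus\{0\})$ is radial, equals $1$ for $1/n\le r\le n$, and obeys $|\nabla^k\chi_n|\lesssim r^{-k}$ for $k\le4$. We may let $n\to\infty$ by dominated convergence, because $|\nabla^k(\chi_n\psi)|\lesssim r^{2-k}$ and $rN(f)\in L^2$.

Since $2-\frac4p=\frac4d$ and $w=f-z$, the identities \eqref{eq:poho} imply
\[
F(f)=\langle N(f),\Lambda z\rangle+B(w,w)-B(f,f)
=\langle N(f),\Lambda z\rangle-2B(f,z)+B(z,z).
\]
We estimate the three terms by Cauchy--Schwarz, using \eqref{eq:weights}, \eqref{eq:reduced} and $\|r\varphi f\|_2^2\le V$:
\begin{align*}
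|\langle N(f),\Lambda z\rangle|&\lesssim\int r\varphi|f|\Bigl(|\nabla z|+\frac{|z|}r\Bigr)dx\lesssim\sqrt V\,g,\\
|B(f,z)|&\lesssim\Bigl(\int\psi''|\partial_rf|^2\,dx\Bigr)^{1/2}\|\nabla z\|_2+\int r\varphi|f|\,\frac{|z|}r\,dx\lesssim\sqrt V\,g,\\
|B(z,z)|&\lesssim\|\nabla z\|_2^2\lesssim g^2\le\sqrt V\,g .\qedhere
\end{align*}
\end{proof}

\section{Concavity and radial dynamics below the threshold}\label{sec:below}

In this section we show that $V$ is concave along every suitably rescaled radial solution in $\cU$, and we deduce Theorem~\ref{thm:below}. From now on we abbreviate $V(t)=V(u(t))$ and $g(t)=g(u(t))$.

\begin{proposition}[Concavity]\label{prop:concave}
Let $u:I\times\R^d\to\C$ be a radial maximal-lifespan solution with $u_0\in\cU$. After replacing $u$ by $R^{\frac{d-2}2}u(R^2t,Rx)$ with $R$ large enough, we have
\begin{equation}\label{eq:concave}
0<V(t)<1,\qquad V''(t)\le-g(t)\le-|V'(t)|\qquad(t\in I).
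\end{equation}
Consequently $I\neq\R$, and if $T_+=\infty$, then
\begin{equation}\label{eq:decay}
\int_t^\infty g(s)\,ds\le e^{-t}\qquad(t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
We combine \eqref{eq:vir1} with \eqref{eq:banica} and $|\nabla\varphi|^2\le4\varphi$, and \eqref{eq:V2} with Lemma~\ref{lem:error}. This gives $C_0=C_0(d)\ge1$ such that
\begin{equation}\label{eq:system}
|V'|\le C_0\sqrt V\,g,\qquad V''\le-(8-C_0\sqrt V)\,g\qquad\text{whenever }V\le1.
\end{equation}
Set $\eta=C_0^{-2}$. Then $V''\le-g\le-|V'|$ at every time at which $V\le\eta$.

The rescaling leaves $g(0)$ unchanged and turns $V(0)$ into
\[
\int\frac{|x|^2}{R^4+|x|^4}\,|u_0(x)|^2\,dx .
\]
This tends to zero as $R\to\infty$, by Hardy's inequality and dominated convergence. By \eqref{eq:system}, so does $V'(0)$. We fix $R$ such that $V(0)+|V'(0)|<\eta$.

If $V\le\eta$ on an interval $[0,T]\subset I$, then $(e^tV')'\le0$ there. Hence
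\begin{equation}\label{eq:boot}
V'(t)\le V'(0)e^{-t},\qquad V(t)\le V(0)+|V'(0)|<\eta\qquad(0\le t\le T).
\end{equation}
By continuity, \eqref{eq:boot} holds on all of $[0,T_+)$. Time reversal gives $V<\eta$ on $(T_-,0]$ as well, and \eqref{eq:concave} follows.

A positive strictly concave function cannot be defined on all of $\R$, so $I\ne\R$. If it is defined on $[0,\infty)$, its derivative is positive there. In that case, for $0\le t<T$,
\[
\int_t^Tg(s)\,ds\le V'(t)-V'(T)\le V'(0)e^{-t}\le e^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
By \eqref{eq:g}, $g(t)\ge p(E(W)-E(u_0))>0$ on $I$. This is incompatible with \eqref{eq:decay}, so $T_+<\infty$. By time reversal, $T_->-\infty$.
\end{proof}

\section{Radial dynamics at the threshold}\label{sec:at}

In this section we turn \eqref{eq:decay} into convergence to a ground state and prove Theorem~\ref{thm:at}. The first step does not require radial symmetry.

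\begin{proposition}[Convergence to a fixed ground state]\label{prop:conv}
Let $u$ be a forward-global solution with $u_0\in\cU$, and suppose that $G(t):=\int_t^\infty g(s)\,ds$ is finite. Then there is $Q\in\cW$ such that $\|u(t)-Q\|_{\dot H^1}\lesssim_QG(t)$ for all large $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit exists.} By \eqref{eq:residual}, $\|\partial_tu(t)\|_{\dot H^{-1}}\lesssim g(t)$. Hence
\[
h(t):=-\int_t^\infty\partial_su(s)\,ds\quad\text{satisfies}\quad\|h(t)\|_{\dot H^{-1}}\lesssim G(t),
\]
and the distribution $Q:=u(t)-h(t)$ does not depend on $t$. Choose $t_n\to\infty$ with $g(t_n)\to0$. Then $\|\nabla u(t_n)\|_2^2\to A$ by \eqref{eq:sizes}. It follows that $Q\in\dot H^1$, that $u(t_n)\rightharpoonup Q$ in $\dot H^1$, and that $\|\nabla Q\|_2^2\le A$. Put $y(t)=\|h(t)\|_{\dot H^1}$, a continuous function. By interpolation,
\begin{equation}\label{eq:L2}
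\|h(t)\|_2^2\le\|h(t)\|_{\dot H^{-1}}\|h(t)\|_{\dot H^1}\lesssim G(t)\,y(t).
\end{equation}

\emph{Step 2: the limit is a ground state.} By \eqref{eq:L2}, $u(t_n)-Q\to0$ in $L^2$. If $Q$ were zero, conservation of mass would force $u\equiv0$. Thus $Q\ne0$. The sequence $u(t_n)$ is bounded in $L^p$, so it converges to $Q$ in $L^{p-1}_{\rm loc}$, and \eqref{eq:residual} gives $\Delta Q+N(Q)=0$ in the limit. Pairing with $Q$ shows that $\|Q\|_p^p=\|\nabla Q\|_2^2=:q\in(0,A]$. Now
\[
0\le D(Q)=q^{2/p}\bigl(q^{2/d}-A^{2/d}\bigr),
\]
so $q=A$ and $D(Q)=0$. That is, $Q\in\cW$. Weak convergence and convergence of the norms give $y(t_n)\to0$.

\emph{Step 3: the rate.} We expand the inequality $E(Q+h)\le E(Q)$ and use $-\Delta Q=N(Q)$. By Taylor's formula,
\[
\tfrac12y^2\le\tfrac1p\int\bigl(|Q+h|^p-|Q|^p-p\Re(N(Q)\bar h)\bigr)\,dx
\lesssim\int\bigl(|Q|^{p-2}|h|^2+|h|^p\bigr)\,dx .
\]
Since $Q$ is bounded, \eqref{eq:L2} and Sobolev embedding yield
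\[
y(t)\le C_QG(t)+C_Q\,y(t)^{p-1}\qquad(t\ge0).
\]
Fix $\varepsilon>0$ with $C_Q\varepsilon^{p-2}\le\frac12$. Then $y(t)\le\varepsilon$ implies $y(t)\le2C_QG(t)$. Take $n$ so large that $y(t_n)<\varepsilon$ and $2C_QG(t_n)<\varepsilon$. As $G$ decreases, $y$ cannot take the value $\varepsilon$ on $[t_n,\infty)$. Therefore $y(t)\le2C_QG(t)$ for all $t\ge t_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:at}]
Suppose that $I$ is unbounded. By time reversal we may assume that $T_+=\infty$. Propositions~\ref{prop:concave} and~\ref{prop:conv} show that $u(t)$ converges exponentially in $\dot H^1$ to some $Q\in\cW$. Since $Q$ is radial, a phase rotation and a scaling reduce us to $Q=W$. By Proposition~\ref{prop:unique}, $u$ is then a time translate of $W^+$.

Finally, $W^+$ is a radial forward-global solution in $\cU$. Its lifespan is not $\R$ by Proposition~\ref{prop:concave}, so it blows up in finite negative time.
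\end{proof}

\section{Nonradial solutions of finite variance}\label{sec:variance}

In this section we run the same argument with the weight $|x|^2$, for which the virial error vanishes.

\begin{proposition}\label{prop:variance}
Let $u_0\in\cU$ satisfy $|x|u_0\in L^2$, and suppose that the corresponding solution is forward-global. Then $E(u_0)=E(W)$, $d\ge7$, and $u(t)$ converges exponentially in $\dot H^1$ to an element of $\cW$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Here $u_0\in H^1$. The variance $V(t)=\int|x|^2|u(t)|^2\,dx$ stays finite and obeys \eqref{eq:vir1}--\eqref{eq:vir2} with $a=|x|^2$; see \cite{Gl,KM}. Thus $V''=-8g$, and \eqref{eq:system} holds by \eqref{eq:banica}. The rescaling multiplies $V(0)$ by $R^{-4}$. The proof of Proposition~\ref{prop:concave} therefore gives \eqref{eq:concave} and \eqref{eq:decay} for this $V$. By Proposition~\ref{prop:conv}, $u(t)$ converges exponentially to some $Q\in\cW$, and in particular $E(u_0)=E(W)$. Since $V$ is bounded, Fatou's lemma gives $|x|Q\in L^2$. As $|Q|\sim r^{2-d}$ at infinity, this requires $d\ge7$.
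\end{proof}

Together with time reversal, this recovers \cite[Theorem 1.5(i)]{MMYZZ}, and \cite[Theorem 1.6(i)]{MMYZZ} for $3\le d\le6$. For $d\ge7$ it reduces the latter to the non-radial form of Proposition~\ref{prop:unique}, which is invoked in \cite{MMYZZ} and which we do not reprove.

\end{document}
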